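\documentclass[12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{observation}{Observation}
\def\loc{\mathrm{loc}}

\begin{document}

\title{A Tight Subquadratic-Time Approximation for Diameter-Optimally Augmenting Trees in a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $T$ be an $n$-vertex tree in a metric space that is accessed through distance queries. We wish to add $k$ edges to $T$ so that the diameter becomes as small as possible. It was known that the ratio $4$ is achievable in linear time for $k=O(\sqrt{n/\log n})$, and that no ratio below $10/9$ is achievable with $o(n^2)$ queries for $3\le k=o(n)$. We close this gap by showing that the best ratio attainable in subquadratic time is exactly $2$. For every $k$, we compute a $2$-approximation in $O(n\log n)$ time and a $(2+\epsilon)$-approximation in $O(n)$ time. Conversely, every randomized $(2-\epsilon)$-approximation algorithm needs $\Omega(n^2)$ queries, even when $k$ is a constant that depends only on $\epsilon$.
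\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper determines how well the diameter of a tree in a metric space can be reduced by adding edges, if there is no time to inspect all candidate edges.

Let $T$ be a tree on a set $V$ of $n\ge 2$ vertices, and let $|\cdot|$ be a metric on $V$. An edge $e(u,v)$ has length $|uv|$, whether it belongs to $T$ or is added later. The metric is accessed through {\em queries}, each of which returns one distance $|uv|$ in constant time. Given an integer $k\ge 1$, a {\em solution} is a set $S$ of at most $k$ new edges. Its cost $D(S)$ is the {\em diameter} of $T\cup S$, i.e., the largest shortest path length between two vertices. The {\em $k$-diameter-optimally augmenting tree problem}, or $k$-DOAT, asks for a solution of the minimum cost $D^*$. A solution with $D(S)\le \rho D^*$ is a {\em $\rho$-approximation}.

Bil\`o, Gual\`a, Leucci, and Pep\`e Sciarria~\cite{BGLP} studied what can be achieved for $k$-DOAT in $o(n^2)$ time. They gave a linear time $4$-approximation for $k=O(\sqrt{n/\log n})$, and they ruled out every ratio below $10/9$ for $3\le k=o(n)$. We are not aware of any later improvement of either bound. We move both of them to $2$.

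\begin{enumerate}
\item For every $k$, a $2$-approximation can be computed in $O(n\log n)$ time, and a $(2+\epsilon)$-approximation in $O(n\log(2/\epsilon))$ time (Theorem~\ref{thm:upper}). Both algorithms are deterministic.
\item For every $\epsilon>0$ there is a constant $k_\epsilon$ such that, whenever $k_\epsilon\le k\le n/2$, every randomized $(2-\epsilon)$-approximation algorithm makes $\Omega(n^2)$ queries (Theorem~\ref{thm:lower}). This bound is unconditional.
\end{enumerate}

Our techniques also yield a linear time $(2-1/k+\epsilon)$-approximation for every fixed $k$ and $\epsilon$ (Theorem~\ref{thm:fixed}), so $k_\epsilon$ has to grow as $\epsilon$ decreases. For a large fixed $k$, our results place the best subquadratic ratio between $2-O(\log\log k/\log k)$ and $2-1/k$. We do not determine its exact value for an individual $k$.

\subsection{Related Work}

The case $k=1$ has received the most attention. Gro{\ss}e et al.~\cite{Grosse} solved it in $O(n\log^3 n)$ time for paths and in $O(n^2\log n)$ time for trees. Both bounds were reduced to $O(n\log n)$, by Wang~\cite{Wang} and Bil\`o~\cite{Bilo}, respectively. Bil\`o also gave a linear time $(1+\epsilon)$-approximation.

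For larger $k$, besides the results above, Bil\`o et al.~\cite{BGLP} obtained an exact $O(n^{2k+1}k\log n)$ time algorithm, as well as a linear time $(1+\epsilon)$-approximation for trees with few leaves and $k=o(\sqrt{\log n})$. Their $4$-approximation follows a clustering algorithm of Li et al.~\cite{Li}. See \cite{DZ,Frati,Li} for approximation algorithms on general graphs.

For minimizing the radius with one new edge, Johnson and Wang~\cite{JW} gave a linear time algorithm on paths. Later work treated centers restricted to vertices~\cite{WZ} and trees~\cite{GS}. With $k$ new edges, Gudmundsson et al.~\cite{GSY} gave a $3$-approximation of the radius for graphs and exact polynomial time algorithms for trees. A solution of minimum radius is a $2$-approximation for the diameter, so the ratio $2$ in polynomial time is implicit in their work. Our contributions are to attain it in nearly linear time and, more importantly, to prove that no subquadratic algorithm does better.

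\subsection{Our Approach}

Our algorithm starts from the main idea of Johnson and Wang~\cite{JW}. They fix one end of the new edge at a vertex $s$ and minimize the largest distance from $s$. By the triangle inequality, sliding the other end towards a vertex $v$ never lengthens the route from $s$ to $v$ through that edge, and such monotonicity properties replace a search by linear scans. On a tree, the same property says that the endpoints that bring $v$ within a given distance of $s$ form a subtree. One bottom-up scan can then place any number of edges. Passing from the distances to $s$ to the diameter loses a factor of $2$.

The harder part is to show that this loss is unavoidable. Bil\`o et al.~\cite{BGLP} hide one cheap edge between the leaves of two stars. We hide an entire $3$-regular expander on $N$ vertices, of diameter about $\log N$, among the leaves of $N$ stars. An algorithm that does not find it pays a small toll on every edge. It may still use long edges, for which the toll is negligible, so we must exclude all sparse networks, including those with many levels of hubs. We do so by bounding the norm of a weighted adjacency matrix. The bound shows that every sparse network that pays the tolls has diameter at least about $2\log N$, which is what a single star achieves.

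\paragraph{Outline.} Section~\ref{sec:pre} fixes the notation and states the known results that we use. Section~\ref{sec:algo} gives the algorithm for arbitrary $k$, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:fixed} treats fixed $k$.

\section{Preliminaries}
\label{sec:pre}

We write $d_G(u,v)$ for the shortest path length between $u$ and $v$ in a graph $G$, and abbreviate $d_{T\cup S}$ to $d_S$. The triangle inequality gives $|uv|\le d_S(u,v)\le d_T(u,v)$. The path of $T$ between $u$ and $v$ is $T(u,v)$. When $T$ is rooted, $T_v$ is the subtree rooted at $v$. Logarithms are to base $2$. For a symmetric matrix $M$, $\|M\|$ is the largest absolute value of an eigenvalue.

Our algorithms use two classical results on trees with positive edge lengths.

\begin{lemma}\label{lem:tools}
Consider a tree with $n$ vertices.
\begin{enumerate}
\item {\em (Frederickson~\cite{Fred})} For any $p\ge 1$, one can compute in $O(n)$ time the {\em $p$-center radius}, i.e., the least $\mu$ for which some set of at most $p$ vertices is within distance $\mu$ of every vertex.
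\item {\em (Frederickson and Johnson~\cite{FJ})} Given a test that accepts exactly the numbers that are at least some unknown threshold, the smallest accepted distance between two vertices can be found with $O(\log n)$ tests and $O(n\log n)$ additional time.
\end{enumerate}
\end{lemma}

Our lower bound uses two results on random graphs.

\begin{lemma}\label{lem:random}
For even $N\to\infty$, a uniformly random simple $3$-regular graph on $N$ vertices has each of the following properties with probability tending to $1$.
\begin{enumerate}
\item {\em (Bollob\'as and Fernandez de la Vega~\cite{BF})} Its diameter is at most $\log N+O(\log\log N)$.
\item {\em (Huang and Yau~\cite{HY})} Apart from one eigenvalue $3$, all eigenvalues of its adjacency matrix have absolute value at most $2\sqrt2+O(N^{-c})$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\section{Our Algorithm for $k$-DOAT}
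\label{sec:algo}

Root $T$ at an arbitrary vertex $s$. Let $r^*_s$ be the minimum of $\max_{v\in V}d_S(s,v)$ over all solutions $S$.

\begin{observation}\label{obs:two}
We have $r^*_s\le D^*$. If $d_S(s,v)\le r$ for all $v\in V$, then $D(S)\le 2r$.
\end{observation}
\begin{proof}
In an optimal solution every vertex is within distance $D^*$ of $s$. For the second statement, connect any two vertices through $s$. \qed
\end{proof}

For $x,v\in V$, define $f(x,v)=|sx|+d_T(x,v)$. Given a value $r$, we say that $x$ {\em serves} $v$ if $f(x,v)\le r$. A set $X\subseteq V\setminus\{s\}$ is an {\em $r$-cover} if every vertex is served by a member of $X\cup\{s\}$. The next lemma says that all new edges may be attached to $s$. This fact is known (see, e.g., \cite{DZ,GSY}), and we include its short proof.

\begin{lemma}\label{lem:star}
An $r$-cover of size at most $k$ exists if and only if $r\ge r^*_s$. For such a cover $X$, adding the edges $e(s,x)$, $x\in X$, brings every vertex within distance $r$ of $s$.
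\end{lemma}
\begin{proof}
The second statement follows from the definition of $f$ (an edge already in $T$ need not be added), and it implies the ``only if'' part.

Conversely, let $S$ attain $r^*_s$, and take a shortest path tree of $T\cup S$ rooted at $s$. Let $X$ consist of the lower endpoints of the new edges in this tree, so $|X|\le k$. For a vertex $v$, let $x$ be the lower endpoint of the last new edge on the path from $s$ to $v$, or $x=s$ if there is none. Then $r^*_s\ge d_S(s,v)=d_S(s,x)+d_T(x,v)\ge f(x,v)$. \qed
\end{proof}

Hence the following lemma, which we prove in Section~\ref{sec:scan}, lets us compare any value with $r^*_s$.

\begin{lemma}\label{lem:scan}
Given $r$, we can find a smallest $r$-cover, or report that no $r$-cover exists, in $O(n)$ time.
\end{lemma}

\subsection{The Algorithm for Lemma~\ref{lem:scan}}
\label{sec:scan}

We need the following monotonicity property, which is the tree version of \cite[Lemma~2]{JW}.

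\begin{observation}\label{obs:mono}
If $y$ lies on $T(x,v)$, then $f(y,v)\le f(x,v)$.
\end{observation}
\begin{proof}
We have $f(x,v)-f(y,v)=|sx|+d_T(x,y)-|sy|\ge |sx|+|xy|-|sy|\ge 0$. \qed
\end{proof}

In particular $f(x,v)\ge f(v,v)=|sv|$, so no $r$-cover exists if $|sv|>r$ for some $v$. Assume that this is not the case. By Observation~\ref{obs:mono}, the set $C(v)$ of vertices that serve $v$ is connected in $T$ and contains $v$. We hit these sets greedily, in the manner of the classical test for centers in trees~\cite{KH}.

Starting with $X=\emptyset$, we process the vertices other than $s$ in postorder. After processing $y$, we store
\begin{align*}
a(y)&=\min\{f(x,y) : x\in X\cap T_y\},\\
b(y)&=\max\{d_T(y,v) : v\in T_y \text{ is not served by } X\cap T_y\},
\end{align*}
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. We maintain the invariant that the parent of $y$ serves every vertex of $T_y$ that is not served by $X\cap T_y$.

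Suppose we are processing $y$, whose parent is $p$. Let $Y$ consist of $y$ and, for each child $c$ of $y$, the vertices of $T_c$ not served by $X\cap T_c$. By the invariant, $y$ serves all of $Y$. We compute
\[
a=\min_c\,(a(c)+|cy|),\qquad b=\max\{0,\ \max_c\,(b(c)+|cy|)\}.
\]
Thus $b$ is the largest distance in $T$ from $y$ to a vertex of $Y$. Let $v_y\in Y$ attain it.

If $a+b\le r$, then the member of $X$ that attains $a$ serves all of $Y$. We set $a(y)=a$ and $b(y)=-\infty$.

If $a+b>r$, then no $x\in X\cap T_y$ serves $v_y$. Indeed, if $x$ and $v_y$ lie in the same subtree $T_c$, this holds by the definition of $Y$. Otherwise $f(x,v_y)=f(x,y)+b>r$. There are now two cases, according to the value $f(p,v_y)=|sp|+|py|+b$.
\begin{enumerate}
\item If $f(p,v_y)\le r$, then $p$ serves all of $Y$. We set $a(y)=a$ and $b(y)=b$.
\item Otherwise, we insert $y$ into $X$ and set $a(y)=|sy|$ and $b(y)=-\infty$.
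\end{enumerate}
In all cases the stored values are correct and the invariant holds. The scan takes $O(n)$ time, and the invariant at the children of $s$ shows that the final set $X$ is an $r$-cover.

To see that $X$ is smallest, consider $y\in X$. The connected set $C(v_y)$ contains $y$ but not its parent, so $C(v_y)\subseteq T_y$. Suppose $y'$ was inserted before $y$ and $C(v_y)$ meets $C(v_{y'})$. Then $y'$ is a descendant of $y$. Since $C(v_y)$ contains both $y$ and a vertex of $T_{y'}$, it contains $y'$. But $v_y$ was not served by $X\cap T_y$ when $y$ was processed, a contradiction. The sets $C(v_y)$, $y\in X$, are therefore pairwise disjoint. None of them contains $s$, so every $r$-cover has a vertex in each of them. Lemma~\ref{lem:scan} follows.

\subsection{Searching for $r^*_s$}

Let $\mu$ be the $(k+1)$-center radius of $T$, and let $r_0=\max\{\mu,\max_{v}|sv|\}$.

\begin{observation}\label{obs:range}
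$r_0\le r^*_s\le 2r_0$.
\end{observation}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:star} and $f(x,v)\ge\max\{d_T(x,v),|sv|\}$. For the second, take a set of at most $k+1$ centers attaining $\mu$, and replace a center closest to $s$ by $s$. The vertices within distance $\mu$ of the removed center satisfy $f(s,v)\le 2\mu$. Every other vertex $v$ has a remaining center $x$ with $f(x,v)\le |sx|+\mu\le 2r_0$. \qed
\end{proof}

\begin{lemma}\label{lem:search}
We can compute a value $r$ and an $r$-cover of size at most $k$ such that $r\le(1+\delta)r^*_s$ in $O(n\log(2/\delta))$ time for any $\delta\in(0,1]$, or such that $r=r^*_s$ in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:star} and~\ref{lem:scan}, we can test whether $r\ge r^*_s$, and if so find a cover, in $O(n)$ time. For the first result, compute $r_0$ by Lemma~\ref{lem:tools}(1), bisect the interval $[r_0,2r_0]$ for $\lceil\log(1/\delta)\rceil$ steps, and return its right end.

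For the second, attach to each $x\ne s$ a new leaf at distance $|sx|$. Every value $f(x,v)$ is a distance between two vertices of the enlarged tree, and $r^*_s$ is one of these values by Lemma~\ref{lem:star}. Hence Lemma~\ref{lem:tools}(2) finds it. \qed
\end{proof}

\paragraph{Summary.} We compute a cover by Lemma~\ref{lem:search} (with $\delta=\epsilon/2$ in the approximate version) and join its vertices to $s$. The only distances needed are the edge lengths of $T$ and the distances from $s$. Observation~\ref{obs:two} gives the following result.

\begin{theorem}\label{thm:upper}
For every $k$, a $2$-approximation for $k$-DOAT can be computed in $O(n\log n)$ time, and a $(2+\epsilon)$-approximation in $O(n\log(2/\epsilon))$ time for any $\epsilon\in(0,1]$. Both algorithms make fewer than $2n$ queries.
\end{theorem}

\section{The Lower Bound}
\label{sec:lower}

Let $N$ be a sufficiently large even number, which will not depend on $n$. Fix a $3$-regular graph $G$ on a set $U$ of $N$ vertices that has both properties of Lemma~\ref{lem:random}. Its edges have length $1$, and its diameter is denoted by $\Delta$. Define
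\[
L=\lceil\log N\rceil,\qquad \tau=\log N-4,\qquad h=\lceil 2\log(80\Delta^2L)\rceil .
\]
We call $h$ the {\em toll}. Since $h=O(\log\log N)$,
\begin{equation}\label{eq:ratio}
\rho_N:=\frac{2\tau}{\Delta+4h}\ \ge\ 2-O\Big(\frac{\log\log N}{\log N}\Big).
\end{equation}
The lower bound rests on the following lemma, which we prove in Section~\ref{sec:toll}.

\begin{lemma}\label{lem:toll}
Let $H$ be any simple graph on $U$ with at most $3N$ edges, in which each edge $e(u,v)$ has length $d_G(u,v)+h$. Then at most $N^2/8$ ordered pairs $(u,v)$ satisfy $d_H(u,v)\le 2\tau$.
\end{lemma}

\subsection{The Proof of Lemma~\ref{lem:toll}}
\label{sec:toll}

We first count the pairs at a given distance in $G$. The argument is the usual expander mixing argument~\cite{AC}, applied to the matrices of non-backtracking walks as in~\cite{LPS}.

\begin{lemma}\label{lem:mix}
For all $X,Y\subseteq U$ and every integer $j\in[1,\Delta]$, the number of pairs $(u,v)\in X\times Y$ with $d_G(u,v)=j$ is at most
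\[
2^{j+1}|X||Y|/N+2(j+1)\,2^{j/2}\sqrt{|X||Y|}.
\]
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $G$. Let $A_j$ be the matrix that counts the walks of $j$ edges that never immediately reverse an edge. Then $A_0=I$, $A_1=A$, $AA_1=A_2+3I$, and $AA_j=A_{j+1}+2A_{j-1}$ for $j\ge2$. Hence the matrices $B_j=\sum_{0\le i\le j/2}A_{j-2i}$ satisfy
\[
B_0=I,\qquad B_1=A,\qquad B_{j+1}=AB_j-2B_{j-1}.
\]
The entries of $B_j$ are nonnegative, and the entry $(u,v)$ is at least $1$ if $d_G(u,v)=j$. It therefore suffices to bound $\mathbf{1}_X^{\top}B_j\mathbf{1}_Y$, where $\mathbf{1}_X$ is the indicator vector of $X$.

By the recurrence, an eigenvector of $A$ with eigenvalue $\lambda$ is an eigenvector of $B_j$ with eigenvalue $\sum_{i=0}^{j}\xi_1^{\,i}\xi_2^{\,j-i}$, where $\xi_1,\xi_2$ are the roots of $\xi^2-\lambda\xi+2$. For the all-ones vector, $\lambda=3$ and the sum is $2^{j+1}-1$. For the other eigenvalues, $|\lambda|\le2\sqrt2+O(N^{-c})$, so both roots have modulus at most $\sqrt2\,(1+O(N^{-c/2}))$. As $j=O(\log N)$ and $N$ is large, the sum then has absolute value at most $2(j+1)2^{j/2}$. Splitting $\mathbf{1}_X$ and $\mathbf{1}_Y$ into their components parallel and orthogonal to the all-ones vector gives the two terms of the bound. \qed
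\end{proof}

For $j\in[1,\Delta]$, let $M_j$ be the $0/1$ adjacency matrix of those edges $e(u,v)$ of $H$ that have $d_G(u,v)=j$. If $H$ were allowed to contain all such pairs, $\|M_j\|$ could be of order $2^j$. The next lemma shows that the sparsity of $H$ halves the exponent. This is the source of the factor $2$.

\begin{lemma}\label{lem:norm}
$\|M_j\|\le 40\,\Delta L\,2^{j/2}$.
\end{lemma}
\begin{proof}
The matrix $M_j$ has at most $6N$ nonzero entries. Thus $\mathbf{1}_X^{\top}M_j\mathbf{1}_Y\le\min\{6N,\alpha+\beta\}$, where $\alpha$ and $\beta$ are the two terms in Lemma~\ref{lem:mix}. Since $\min\{6N,\alpha+\beta\}\le\sqrt{6N\alpha}+\beta$, for all $X,Y\subseteq U$ we have
\begin{equation}\label{eq:disc}
\mathbf{1}_X^{\top}M_j\mathbf{1}_Y\le\big(\sqrt{12}+2(j+1)\big)2^{j/2}\sqrt{|X||Y|}\le 8\Delta\,2^{j/2}\sqrt{|X||Y|}.
\end{equation}

We pass from sets to vectors by a standard dyadic decomposition (cf.~\cite{BL}). As $M_j$ is symmetric and nonnegative, $\|M_j\|=x^{\top}M_jx$ for some nonnegative unit vector $x$. For $i\in[1,L]$, let $X_i=\{u: 2^{-i}<x_u\le 2^{1-i}\}$. If $u$ or $v$ lies in none of these sets, then $x_ux_v\le 1/N$. All such pairs together contribute at most $6$ to $x^{\top}M_jx$. By \eqref{eq:disc} and the Cauchy--Schwarz inequality, the other pairs contribute at most
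\begin{align*}
\sum_{i,i'}2^{2-i-i'}\,\mathbf{1}_{X_i}^{\top}M_j\mathbf{1}_{X_{i'}}
&\le 32\Delta\,2^{j/2}\Big(\sum_i 2^{-i}\sqrt{|X_i|}\Big)^2\\
&\le 32\Delta L\,2^{j/2}\sum_i4^{-i}|X_i|\ \le\ 32\Delta L\,2^{j/2}.
\end{align*}
The last step uses $\sum_i4^{-i}|X_i|\le\sum_u x_u^2=1$. Adding the two contributions proves the lemma. \qed
\end{proof}

Now give each edge of $H$ of length $\ell$ the weight $2^{-\ell/2}$. The weighted adjacency matrix is $W=\sum_{j=1}^{\Delta}2^{-(j+h)/2}M_j$. By Lemma~\ref{lem:norm} and the choice of $h$,
\[
\|W\|\le 40\,\Delta^2L\,2^{-h/2}\le 1/2 .
\]
If a shortest path of $H$ from $u$ to $v$ has $i$ edges, then the entry $(u,v)$ of $W^i$ is at least $2^{-d_H(u,v)/2}$. Consequently,
\[
\sum_{u,v\in U}2^{-d_H(u,v)/2}\le\sum_{i\ge0}\mathbf{1}_U^{\top}W^i\mathbf{1}_U\le N\sum_{i\ge 0}2^{-i}=2N .
\]
Each pair with $d_H(u,v)\le2\tau$ contributes at least $2^{-\tau}=16/N$ to the left side, so there are at most $N^2/8$ such pairs. Lemma~\ref{lem:toll} follows.

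\subsection{The Instances and the Number of Queries}

Assume that $3N/2\le k\le n/2$, and let $m=\lfloor(n-k)/N\rfloor\ge 1$.

A ball of radius $\tau$ in $G$ has at most $3\cdot2^{\tau}=3N/16$ vertices. We can therefore fix $u_0,u_1\in U$ with $d_G(u_0,u_1)>\tau$. Call $u\in U$ {\em remote} if its distances in $G$ from $u_0$ and from $u_1$ both exceed $\tau$. At least $5N/8$ vertices are remote.

\subsubsection{The tree.}
Every vertex $p$ of $T$ has a {\em location} $\loc(p)\in U$. There are three kinds of vertices.
\begin{enumerate}
\item The {\em hubs} are the elements of $U$, with $\loc(u)=u$. They are joined into a path in an arbitrary order.
\item There are $k-3N/2$ {\em padding vertices}. Each has location $u_1$ and is a leaf attached to the hub $u_0$.
\item The remaining $n-k+N/2$ vertices are {\em ports}. We distribute them so that every location gets at least $m$. A port with location $u$ is a leaf attached to the hub $u$.
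\end{enumerate}

\subsubsection{The metrics.}
In the {\em plain metric}, distinct vertices $p$ and $q$ have distance
\[
|pq|=d_G(\loc(p),\loc(q))+h .
\]
A {\em selection} $\sigma$ consists of one port $\sigma(u)$ at each location $u$. The {\em $\sigma$-metric} is obtained from the plain metric by omitting the toll $h$ whenever both $p$ and $q$ are selected. The edges of $T$ have the same lengths in all these metrics.

\begin{observation}
The plain metric and every $\sigma$-metric are indeed metrics.
\end{observation}
\begin{proof}
Distinct selected ports have distinct locations, so distinct vertices have positive distance. Consider distinct $p,q,y$. If $|py|$ or $|yq|$ includes the toll, then $|py|+|yq|\ge d_G(\loc(p),\loc(q))+h\ge|pq|$. Otherwise all three vertices are selected, and the triangle inequality is that of $d_G$. \qed
\end{proof}

\begin{lemma}\label{lem:yes}
In every $\sigma$-metric, $D^*\le\Delta+4h$.
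\end{lemma}
\begin{proof}
For each of the $3N/2$ edges $e(u,v)$ of $G$, add the edge $e(\sigma(u),\sigma(v))$, which has length $1$. Join each padding vertex to $\sigma(u_1)$ by an edge of length $h$. This uses $k$ edges. Every vertex is now within distance $2h$ of a selected port, and any two selected ports are within distance $\Delta$. \qed
\end{proof}

\begin{lemma}\label{lem:no}
In the plain metric, every solution $S$ has $D(S)>2\tau$.
\end{lemma}
\begin{proof}
Suppose that $D(S)\le2\tau$. Note that every path of $T\cup S$ from $p$ to $q$ has length at least $d_G(\loc(p),\loc(q))$.

We first show that the padding vertices use up all but $3N/2$ of the new edges. Take a shortest path from a padding vertex to a remote hub $u$. It avoids the hub $u_0$, because $d_G(u_1,u_0)+d_G(u_0,u)>2\tau$. All edges of $T$ at padding vertices lead to $u_0$, so the path uses only edges of $S$ until it first reaches a non-padding vertex. Hence, if all non-padding vertices are identified to one vertex, the edges of $S$ at padding vertices form a connected graph on $k-3N/2+1$ vertices. There are thus at least $k-3N/2$ such edges.

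Delete the padding vertices from $T\cup S$, replace every other vertex by its location, and discard loops and repeated edges. The resulting graph $H$ on $U$ has at most $3N/2$ edges from $S$ and $N-1$ edges from $T$. Each of its edges $e(u,v)$ has length $d_G(u,v)+h$, so Lemma~\ref{lem:toll} applies to it.

Let $u$ and $v$ be remote hubs. A shortest path between them in $T\cup S$ avoids the padding vertices, because $d_G(u,u_1)+d_G(u_1,v)>2\tau$. It therefore maps to a walk in $H$ of no greater length, and $d_H(u,v)\le2\tau$. This holds for at least $(5N/8)^2>N^2/8$ ordered pairs, contradicting Lemma~\ref{lem:toll}. \qed
\end{proof}

\begin{lemma}\label{lem:queries}
Suppose a randomized algorithm returns a $\rho_N$-approximation with probability at least $2/3$ on every instance. Then its expected number of queries on $T$ with the plain metric is at least $2m^2/3-k$.
\end{lemma}
\begin{proof}
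Fix the random bits and run the algorithm with the plain metric. Say it makes $Q$ queries and returns $S$. Now choose each $\sigma(u)$ uniformly and independently. A given pair of distinct vertices consists of two selected ports with probability at most $1/m^2$. So, except with probability at most $(Q+k)/m^2$, no queried pair and no edge of $S$ consists of two selected ports.

In that event, the algorithm receives the same answers in the $\sigma$-metric and returns the same $S$. Moreover, all edges of $T\cup S$ have their plain lengths. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, $D(S)>2\tau\ge\rho_ND^*$ in the $\sigma$-metric, so the algorithm fails. Averaging over the random bits gives $2/3\le(\mathbb{E}[Q]+k)/m^2$. \qed
\end{proof}

\paragraph{Summary.} For fixed $N$ and $k\le n/2$, the bound in Lemma~\ref{lem:queries} is $\Omega(n^2)$. Given $\epsilon$, we use \eqref{eq:ratio} to choose $N$ with $\rho_N\ge2-\epsilon$, and we set $k_\epsilon=3N/2$. If instead a large constant $k$ is given, we take the largest even $N\le 2k/3$.

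\begin{theorem}\label{thm:lower}
For every $\epsilon>0$ there is a constant $k_\epsilon$ such that the following holds whenever $k_\epsilon\le k\le n/2$. Every algorithm that returns a $(2-\epsilon)$-approximation for $k$-DOAT with probability at least $2/3$ makes $\Omega(n^2)$ queries in expectation on some instance, where the hidden constant depends only on $\epsilon$. For every sufficiently large constant $k$, the same bound holds with $\epsilon=C\log\log k/\log k$, where $C$ is an absolute constant.
\end{theorem}

\section{The Algorithm for Fixed $k$}
\label{sec:fixed}

We finally show that a ratio below $2$ is achievable in linear time when $k$ is a constant. Fix also $\epsilon\in(0,1]$. As in \cite{Bilo,BGLP}, we move the endpoints of the new edges to a few representative vertices. In a tree with many leaves this can be expensive. We show that when it is, the algorithm of Section~\ref{sec:algo} performs better than its worst case.

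Root $T$ arbitrarily. The {\em depth} of a vertex is its distance in $T$ from the root, and $\Lambda$ denotes the largest depth.

\begin{observation}\label{obs:depth}
$\Lambda\le3(k+1)D^*$.
\end{observation}
\begin{proof}
By Observations~\ref{obs:two} and~\ref{obs:range}, the $(k+1)$-center radius of $T$ is at most $D^*$. Hence the vertices of any path of $T$ are covered by $k+1$ subpaths of length at most $2D^*$. Extending each subpath by the next edge covers the whole path, and every edge $e(u,v)$ has length $|uv|\le D^*$. \qed
\end{proof}

Let $\eta=\epsilon\Lambda/(96(k+1))$, so that $\eta\le\epsilon D^*/32$. The {\em level} of a vertex of depth $t$ is $\lfloor t/\eta\rfloor$. A {\em piece} is a maximal connected set of vertices of the same level. Every vertex of a piece is within distance $\eta$ of its {\em top}, the vertex closest to the root. The pieces form a rooted tree of height at most $\Lambda/\eta=O(1)$. The {\em reach} of a piece with top $z$ is the largest depth of a vertex of $T_z$.

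Mark the root piece. For each marked piece, mark its $2k+2$ children of largest reach, or all its children if there are fewer. Let $Z$ be the set of tops of the marked pieces, so $|Z|=O(1)$. For $v\in V$, let $\bar v$ be its lowest ancestor in $Z$, possibly $v$ itself. For $z\in Z$ and a solution $S$, define
\[
w(z)=\max_{v:\ \bar v=z}d_T(z,v),\qquad
\Phi(S)=\max_{y,z\in Z}\big(w(y)+d_S(y,z)+w(z)\big),
\]
where $y=z$ is allowed. The set $Z$, the weights $w$, and the distances in $T$ between the vertices of $Z$ can be computed in $O(n)$ time.

\begin{lemma}\label{lem:phi}
$D(S)\le\Phi(S)\le D(S)+4\eta$ for every solution $S$.
\end{lemma}
\begin{proof}
For the first inequality, connect any $u$ and $v$ through $\bar u$ and $\bar v$.

For the second, let $y,z\in Z$. We choose vertices $p_z$ and $u_z$ with $d_T(z,p_z)\le\eta$ and $d_T(p_z,u_z)\ge w(z)-\eta$, as follows. If all children of the piece of $z$ are marked, then $w(z)\le\eta$ and we take $p_z=u_z=z$. Otherwise, consider the $2k+2$ subtrees of $T$ rooted at the tops of the marked children. By the marking rule, each contains a vertex at distance at least $w(z)$ from $z$. At least two of them contain no endpoint of $S$. We pick one of these, let $u_z$ be its deepest vertex, and let $p_z$ be the parent of its root. We choose $p_y$ and $u_y$ in the same way.

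If $y=z$, we pick two different subtrees. If $y\ne z$, we pick the subtree for $y$ so that it avoids $z$, and vice versa. Since these subtrees are unions of pieces, the picked ones are disjoint and contain neither $p_y$ nor $p_z$. No new edge enters them, so
\begin{align*}
D(S)\ge d_S(u_y,u_z)&=d_T(u_y,p_y)+d_S(p_y,p_z)+d_T(p_z,u_z)\\
&\ge w(y)+d_S(y,z)+w(z)-4\eta .
\end{align*}
Maximizing over $y$ and $z$ proves the lemma. \qed
\end{proof}

Let $S^*$ be an optimal solution and $\Phi^*=\Phi(S^*)\le D^*+4\eta$. Let $s\in Z$ have the largest weight $\omega=w(s)$. We compute two candidate solutions, each with an upper bound on its cost.

\subsubsection{Candidate 1: all new edges are attached to $s$.}
Every vertex $v$ satisfies $d_{S^*}(s,v)\le d_{S^*}(s,\bar v)+w(\bar v)\le\Phi^*-\omega$. Hence $r^*_s\le\Phi^*-\omega$. Lemma~\ref{lem:search} with $\delta=\epsilon/4$ gives a solution of cost at most $b_1=2r$. As $r^*_s\le D^*$,
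\begin{equation}\label{eq:b1}
b_1\le2\Phi^*-2\omega+\epsilon D^*/2 .
\end{equation}

\subsubsection{Candidate 2: all endpoints are in $Z$.}
There are $O(1)$ such solutions, and $\Phi$ can be evaluated for each of them in $O(1)$ time. We keep one that minimizes $\Phi$. Its value $b_2$ bounds its cost by Lemma~\ref{lem:phi}.

\begin{lemma}\label{lem:round}
$b_2\le\Phi^*+2(k-1)\omega+4(k+1)\eta$.
\end{lemma}
\begin{proof}
Let $S'$ be obtained from $S^*$ by replacing each edge $e(u,v)$ by $e(\bar u,\bar v)$, omitting loops and edges of $T$. Take a shortest path of $T\cup S^*$ between $y,z\in Z$. It consists of paths $T(u_0,v_0),\dots,T(u_j,v_j)$ joined by the new edges $e(v_{i-1},u_i)$, where $j\le k$, $u_0=y$, and $v_j=z$. The paths $T(\bar u_i,\bar v_i)$ and the edges $e(\bar v_{i-1},\bar u_i)$ form a walk from $y$ to $z$ in $T\cup S'$. Applying the triangle inequality to these edges gives $d_{S'}(y,z)\le d_{S^*}(y,z)+\sum_{i=0}^j g(u_i,v_i)$, where
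\[
g(u,v)=d_T(u,\bar u)+d_T(\bar u,\bar v)+d_T(\bar v,v)-d_T(u,v).
\]

If $\bar u\ne\bar v$, then $T(u,v)$ visits the piece of $\bar u$ and later the piece of $\bar v$, so $g(u,v)\le4\eta$. If $\bar u=\bar v$, then $g(u,v)\le2\omega$, and $g(u,v)=0$ when $u$ or $v$ is in $Z$. The bound $2\omega$ is thus needed only for the at most $k-1$ indices $0<i<j$. Hence $\Phi(S')\le\Phi^*+2(k-1)\omega+4(k+1)\eta$. \qed
\end{proof}

\paragraph{Summary.} We return the candidate with the smaller bound. When \eqref{eq:b1} and Lemma~\ref{lem:round} are averaged with weights $1-1/k$ and $1/k$, the terms in $\omega$ cancel:
\[
\min\{b_1,b_2\}\le\Big(2-\frac1k\Big)\Phi^*+8\eta+\frac{\epsilon D^*}{2}
\le\Big(2-\frac1k\Big)D^*+16\eta+\frac{\epsilon D^*}{2}
\le\Big(2-\frac1k+\epsilon\Big)D^* .
\]

\begin{theorem}\label{thm:fixed}
For all constants $k\ge1$ and $\epsilon>0$, a $(2-1/k+\epsilon)$-approximation for $k$-DOAT can be computed in $O(n)$ time.
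\end{theorem}

\end{document}
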